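\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ex}{\hat{\mathrm{ex}}}
\newcommand{\td}{\hat{\pi}}
\newcommand{\eps}{\epsilon}

\title{Cover Tur\'an densities beyond uniformity three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cover Tur\'an number $\ex_k(n,G)$ is the largest number of vertex pairs that a Berge-$G$-free $k$-uniform hypergraph on $n$ vertices can cover. Lu and Wang determined the corresponding density $\td_k(G)$ for every graph $G$ when $k=3$, and asked for the same when $k\ge4$. We prove that for each $k\geq 4$ no algorithm can compute $\td_k(G)$, even approximately. We also find exact densities that are dense in $[\frac12,1-\frac1{k-1}]$, which determines the closure of the set of densities above $\frac12$, and we construct graphs with $0<\td_k(G)<\frac12$. For $k=3$ we improve the bound $o(n^2)$ for degenerate graphs to $O(n^{2-c})$.
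\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose hyperedges all have $k$ vertices. If hyperedges may be repeated, we call it a \emph{$k$-multigraph}. The \emph{shadow} $\partial(\cH)$ is the graph formed by the pairs that lie in a hyperedge of $\cH$. A \emph{Berge copy} of a graph $G$ in $\cH$ is a copy of $G$ in $\partial(\cH)$ together with distinct hyperedges containing its edges. The \emph{cover Tur\'an number} $\ex_k(n,G)$ is the maximum of $e(\partial(\cH))$ over $n$-vertex $k$-graphs $\cH$ with no Berge copy of $G$, and the \emph{cover Tur\'an density} is
\[\td_k(G)=\limsup_{n\to\infty}\ex_k(n,G)\Big/\binom n2 .\]
A graph with $\td_k(G)=0$ is called \emph{$k$-degenerate}.

Berge copies of arbitrary graphs were introduced by Gerbner and Palmer \cite{GP}. Gr\'osz, Methuku and Tompkins \cite{GMT} showed that Berge-$G$-free $k$-graphs have $o(n^2)$ hyperedges once $k$ is large in terms of $G$, and Gerbner \cite{Ger} improved the bound on $k$. Lu and Wang \cite{LW} introduced the cover Tur\'an number and proved that
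\begin{equation}\label{eq:LW}
\td_k(G)\le 1-\frac1{\chi(G)-1},\qquad\text{with equality if }\chi(G)\ge k+1 .
\end{equation}
Their main theorem settles $k=3$. Let $C_5(1,s,s,s,s)$ be the blowup of the pentagon with the indicated part sizes. A graph is $3$-degenerate if and only if it is contained both in some $C_5(1,s,s,s,s)$ and in a complete bipartite graph with a matching added to one side. All other graphs with $\chi(G)\le3$ have density $\frac12$. Thus $\td_3(G)$ is computable and always has the form $1-1/t$. They asked for the densities of all graphs, or a characterization of the degenerate ones, when $k\ge4$.

We first strengthen the degenerate case of their theorem.

\begin{theorem}\label{thm:three}
If $G$ is $3$-degenerate, then $\ex_3(n,G)=O(n^{2-c})$ for some $c=c(G)>0$.
\end{theorem}

Our main results concern $k\ge4$. Call a finite list $\cF$ of connected $r$-multigraphs, each with at least two edges, \emph{admissible} if for some $D$ it includes all those consisting of $D+1$ edges through one vertex. Let $\rho(\cF)$ be the supremum of $e(S)/v(S)$ over all $\cF$-free $r$-multigraphs $S$. For $t\ge3$ put
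\[
\phi_t(\eps)=\frac{1+\eps}{\frac t{t-1}+t\eps-\frac12\binom t3\eps^2},\qquad
\eps_3=1,\qquad \eps_t=\frac2{3(t-1)(t-2)}\quad(t\ge4).
\]

\begin{theorem}\label{thm:formula}
Let $3\le t\le k-1$. From an admissible list $\cF$ of $(k-2)$-multigraphs one can compute a graph $G$ with $\chi(G)=t+1$ and the following property. If $\eps=1/\rho(\cF)\le\eps_t$, then
\[\phi_t(\eps)\le\td_k(G)\le\max\Big\{\phi_t(\eps),\,1-\frac1{t-1}\Big\}.\]
\end{theorem}

For example, we shall see that for every $k\ge4$ and every rational $\rho\ge1$, some $4$-chromatic graph has density exactly $2\rho(\rho+1)/(3\rho^2+6\rho-1)$. Theorem \ref{thm:formula} has two consequences. The first is that \eqref{eq:LW} accounts for every gap between densities above $\frac12$.

\begin{theorem}\label{thm:dense}
For $3\le t\le k-1$, the values $\td_k(G)$ with $\chi(G)=t+1$ are dense in $[1-\frac1{t-1},1-\frac1t]$. Hence for every $k\ge4$ the closure of the set of values $\td_k(G)\ge\frac12$ is
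\[\Big[\frac12,\,1-\frac1{k-1}\Big]\cup\Big\{1-\frac1t:t\ge k\Big\}\cup\{1\}.\]
\end{theorem}

The second is that the theorem of Lu and Wang has no effective extension to any $k\ge4$.

\begin{theorem}\label{thm:undec}
Fix $3\le t\le k-1$. There is no algorithm that, given a graph $G$ with $\chi(G)=t+1$ and a rational $\delta>0$, computes $\td_k(G)$ to within $\delta$.
\end{theorem}

The dichotomy between $0$ and $\frac12$ fails as well.

\begin{theorem}\label{thm:small}
For every $k\ge4$ there is a $3$-chromatic graph $G$ with $0<\td_k(G)<\frac12$.
\end{theorem}

Theorem \ref{thm:undec} uses the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}. For ordinary Tur\'an densities of hypergraph families, see Liu and Pikhurko \cite{LP} on intervals and Li and Liu \cite{LL} on computability. Our extremal hypergraphs resemble the vertex-splitting constructions of \cite{GMT,LW}, but the extra vertices are shared according to an $\cF$-free multigraph.

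Two questions are left open.

\begin{question}
For $k\ge4$, what is the closure of the set of values of $\td_k$ in $(0,\frac12)$?
\end{question}

\begin{question}
For $k\ge4$, is it decidable whether a graph is $k$-degenerate?
\end{question}

Throughout, for each edge $e$ of $\partial(\cH)$ we fix a hyperedge $h(e)$ containing it.

\section{Proof of Theorem \ref{thm:three}}

By \cite{LW}, $G\subseteq C_5(1,s,s,s,s)$ for some $s$. If the theorem fails, then along some sequence of $n$ there are Berge-$G$-free $3$-graphs with $n^{2-o(1)}$ shadow edges. Delete hyperedges, keeping the shadow, until each contains a pair lying in no other hyperedge. A random tripartition then gives a family of $n^{2-o(1)}$ hyperedges $(x,y,z)\in X\times Y\times Z$, each determined by $(x,y)$.

\begin{claim}\label{cl:det}
Every such family has a subfamily of size $n^{2-o(1)}$ in which $z$ determines $x$, or one in which $z$ determines $y$.
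\end{claim}
\begin{proof}
By convexity, the pairs $xy$ form $n^{2s+2-o(1)}$ copies of $K_{s+1,s+1}$. So some $K_{s,s}$, with sides $A\subseteq X$ and $B\subseteq Y$, is extended to a $K_{s+1,s+1}$ by $n^{2-o(1)}$ pairs $xy$. Consider the triples of these pairs. Suppose that $2s$ disjoint pairs $x_iy_i$ have the same third vertex $z$. Then the sets
\[\{z\},\quad \{x_1,\dots,x_s\},\quad B,\quad A,\quad \{y_{s+1},\dots,y_{2s}\}\]
carry a Berge copy of $C_5(1,s,s,s,s)$, a contradiction. Hence the pairs belonging to each $z$ form a union of at most $4s$ stars. Keep the largest star for each $z$, and then keep only the stars centered in $X$ or only those centered in $Y$.
\end{proof}

By symmetry we may assume that $z$ determines $x$. Now $(z,y)$ determines the triple, so by Claim \ref{cl:det} we may also assume that $x$ determines $z$ or $y$. The latter would leave at most $n$ triples. Thus the pairs $xz$ form a matching. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, for any fixed $N$ we find a subhypergraph $\{\{x_i,z_i,y_j\}:i,j\le N\}$ on $3N$ vertices. It has at least $2N^2$ shadow edges. As $G$ is $3$-degenerate, it contains a Berge copy of $G$ when $N$ is large, a contradiction. \qed

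\section{Proof of Theorem \ref{thm:formula}}

\subsection{The Regularity Lemma and other tools}\label{sec:tools}

Let $0<\xi\le\gamma$. Szemer\'edi's Regularity Lemma \cite{Sz} splits all but $\xi n$ vertices of $\partial(\cH)$ into $K$ \emph{clusters} of a common size $m$, where $1/\gamma\le K\le K_0(\xi,\gamma)$, so that all but $\xi K^2$ pairs of clusters are $\xi$-regular. The \emph{reduced graph} $R$ joins the $\xi$-regular pairs of density at least $\gamma$.

\begin{lemma}\label{lem:embed}
Let $F$ be a graph, let $\xi$ be small in terms of $\gamma$ and $v(F)$, and let $n$ be large. Let $W\subseteq V(F)$ be such that each vertex outside $W$ has at most one neighbor in $W$. Suppose we have a Berge copy of $F[W]$ and a homomorphism $\psi\colon F-W\to R$. Suppose also that for each edge $wv$ with $w\in W$ and $v\notin W$, the image of $w$ has at least $\gamma m$ neighbors in the cluster $\psi(v)$. Then the Berge copy extends to one of $F$.
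\end{lemma}
\begin{proof}
Let $g=v(F)-|W|$. The counting lemma for regular pairs, applied to the prescribed neighborhoods, gives $\Omega(m^g)$ extensions to a copy of $F$ in the shadow. Only $O(m^{g-1})$ of them place some $v\notin W$ in a hyperedge of the given Berge copy, or in $h(e)$ for an edge $e$ of the copy with $v\notin e$. Take any other extension. Of any two edges not inside $W$, one has an end outside $W$ that the other lacks. So the hyperedges $h(e)$ of these edges are distinct and new.
\end{proof}

A quadratic number of hyperedges need not give a Berge copy of $K_r$. The next lemma is a substitute, and it is essential that $L$ does not depend on $\delta$. The branching in its proof is in the spirit of Zykov's construction of graphs with large chromatic number.

\begin{lemma}\label{lem:chi}
For each $r\ge2$ there is $L=L(r)$ with the following property. For every $\delta>0$ and all large $n$, every $r$-multigraph with $n$ vertices and at least $\delta n^2$ hyperedges contains a Berge copy of a graph $Q$ with $v(Q)\le L$ and $\chi(Q)\ge r$.
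\end{lemma}
\begin{proof}
We may assume that the multigraph is $r$-partite with parts $X_1,\dots,X_r$. Write $h_i$ for the vertex of a hyperedge $h$ in $X_i$. For a set $E$ of pairs from $[r]$, call $h$ \emph{$E$-good} in a coloring if $h_i,h_j$ have different colors for all $ij\in E$. By induction on $|E|$, we find a Berge copy of a graph $Q$ on at most $L_E$ vertices such that every proper $(r-1)$-coloring of $Q$ has an $E$-good hyperedge inside $V(Q)$. When $E$ consists of all pairs, there can be no such coloring, as required.

For $E=\emptyset$, take the vertices of one hyperedge and no edges. Now add a pair $ij$ to $E$. Suppose first that for at least half of the hyperedges $h$, the pair $h_ih_j$ lies in more than $L_E^2$ hyperedges. Apply the induction hypothesis to these $h$. Then add all their pairs $h_ih_j$ inside $V(Q)$ to $Q$, choosing unused hyperedges greedily.

Otherwise pass to a family of $\Omega(n^2)$ hyperedges on which $h\mapsto(h_i,h_j)$ is injective. We build a rooted tree with $r$ levels. Each node receives a subfamily of size $\Omega(n^2)$, and the root receives the whole family. Process the nodes one at a time, as follows.
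\begin{itemize}
\item Delete the $O(n)$ hyperedges meeting a vertex occupied by an earlier node. Then delete low-degree vertices, so that $\Omega(n^2)$ hyperedges remain and every covered vertex of $X_i\cup X_j$ has degree $\Omega(n)$.
\item Apply the induction hypothesis to what remains. Call the remaining hyperedges inside the vertex set of the resulting graph \emph{selected}. There are at most $L_E^2$ of them. The node \emph{occupies} $h_i$ and $h_j$ for every $h$ that is selected or used in this Berge copy.
\item Unless the node is on the last level, give it a child for each selected $h$. The child receives the remaining $h'$ for which $h_ih'_j$ lies in a remaining hyperedge. By the degree condition there are $\Omega(n^2)$ of these.
\end{itemize}
Let $Q$ be the union of the graphs at all nodes, together with the edges $h_ih'_j$ for all $h'$ selected at or below the child of $h$. Its order is bounded in terms of $L_E$ and $r$. Different nodes occupy disjoint sets, and each added edge joins vertices occupied by different nodes. Hence all hyperedges used are distinct.

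Suppose that a proper $(r-1)$-coloring of $Q$ has no $(E\cup\{ij\})$-good hyperedge. Starting at the root, choose an $E$-good selected hyperedge, move to its child, and repeat. This gives $h^1,\dots,h^r$ such that $h^p_i$ and $h^p_j$ have the same color for each $p$. Since $h^p_ih^q_j\in E(Q)$ for $p<q$, these $r$ colors are distinct, a contradiction.
\end{proof}

For the rest of this section fix $0<\eps\le\eps_t$, and put $\lambda_0=\max\{\phi_t(\eps),1-\frac1{t-1}\}$.

\begin{lemma}\label{lem:weights}
Given a tournament on $[t]$ with out-degrees $d_j$, put
\[
w_j=1+\eps d_j,\qquad u_j=\frac1{t-1}+\eps\Big(\frac t2-d_j\Big),\qquad
q_j=\eps\sum_{i\to j}u_i,\qquad \theta=\lambda_0\sum_ju_jw_j .
\]
\begin{enumerate}[(a)]
\item $\sum_{i\ne j}u_i=w_j$. Also $\sum_ju_jw_j\ge(1+\eps)/\phi_t(\eps)$, with equality for the transitive tournament. In particular $\theta\ge1+\eps$.
\item $0\le q_j\le u_j\le\theta$, and $q_j+q_l+\sum_{i\ne j,l}u_i\le\theta$ whenever $j\ne l$.
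\end{enumerate}
\end{lemma}
\begin{proof}
The first identity follows from $\sum d_j=\binom t2$, and so does
\[\sum_j u_jw_j=\frac t{t-1}+t\eps+\eps^2\Big(\frac{t^2(t-1)}4-\sum_j d_j^2\Big).\]
Since $\sum\binom{d_j}2\le\binom t3$, with equality in the transitive case, (a) follows.

Let $t\ge4$. Then $\frac2{3(t-1)}\le u_j\le1$ and $0\le q_j\le\eps w_j\le\frac4{9(t-1)}$. Moreover $q_j\le\eps(t-1-d_j)$, so the sum in (b) equals
\[q_j+q_l+w_j-u_l\le1+\eps-\frac1{t-1}+\frac32(t-2)\eps\le1+\eps .\]

Let $t=3$. In the transitive case $2u=(1-\eps,1+\eps,1+3\eps)$ and $2q=(0,\eps-\eps^2,2\eps)$. The three sums in (b), doubled, are $1+2\eps-\eps^2$, $1+3\eps$ and $1+4\eps-\eps^2$. Each is at most $2+2\eps$. In the cyclic case $u_j=(1+\eps)/2$ and $q_j=\eps u_j$, and the sum is $\frac12(1+\eps)(1+2\eps)\le\frac34(1+\eps)^2\le\theta$.
\end{proof}

\subsection{Constructions for Theorem \ref{thm:formula}}

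Put $r=k-2\ge t-1$, $s=Dr+1$ and $L=L(r)$. Take disjoint \emph{classes} $U_1,\dots,U_t$ and further disjoint sets $Z_{ij}$ for $i<j$. On $Z_{ij}$ place an $\cF$-free $r$-multigraph without isolated vertices, whose edges $T_j(x)$ are indexed by $x\in U_i$. Form the $k$-graph with hyperedges
\[\{x,y\}\cup T_j(x)\qquad(i<j,\ x\in U_i,\ y\in U_j).\]
We call the shadow of any such $k$-graph a \emph{model}. In a model, the classes are independent and completely joined to each other. The neighbors of $x\in U_i$ in $Z_{ij}$ form $T_j(x)$. A vertex of $Z_{ij}$ is adjacent to all of $U_j$ and to fewer than $s$ other vertices, all in $U_i\cup Z_{ij}$. In particular its neighborhood contains no $K_{s,s}$.

Take $u_i,w_i$ from the transitive tournament with $d_i=t-i$. Disjoint copies of nearly optimal $\cF$-free multigraphs give models with $|U_i|=(u_i+o(1))N$ and $|Z_{ij}|=(\eps u_i+o(1))N$. By Lemma \ref{lem:weights}(a), their edge density tends to
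\begin{equation}\label{eq:lower}
\frac{2(1+\eps)\sum_{i<j}u_iu_j}{(\sum_j u_jw_j)^2}=\frac{1+\eps}{\sum_j u_jw_j}=\phi_t(\eps).
\end{equation}

We build $G$ from graphs in which some vertices carry a label, and the labels $a$ and $b$ both occur. A \emph{split placement} of such a graph is a copy of it in a model, with the vertices of each label inside one class, and with $a,b$ in different classes. A \emph{gadget} is a labeled graph that has no split placement, but has a proper $t$-coloring which is constant on each label and gives $a,b$ the same color. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose a split placement puts $a,b$ in $U_i,U_j$, in either order, where $i<j$. Let $Q$ be a connected subgraph with $\chi(Q)\ge t-1$, each vertex of which has neighbors labeled $a$ and $b$. Then $Q$ lies in $Z_{ij}$.
\end{itemize}
Indeed, each vertex of $Q$ lies in $Z_{ij}$ or in the other $t-2$ classes. There are no edges between these two sets, and $Q$ cannot lie entirely in $t-2$ classes.

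Let $\Lambda$ consist of a $K_{t-1}$, a vertex labeled $a$ joined to all of this clique, and a leaf labeled $b$ at each vertex of the clique. Call one vertex of the clique the \emph{root}. By $(*)$, a split placement of $\Lambda$ puts the root in some $Z_{ij}$. We use four types of gadgets.

\medskip\noindent\textbf{Type I.} These are all labeled graphs on at most $3L+5ts$ vertices with the following properties. The labeled vertices are independent and have labels $a,b$. The other vertices induce a graph $Q$ whose components all have chromatic number $t-1$, and each vertex of $Q$ has neighbors of both labels. Finally, either $Q$ has a vertex of degree at least $s$, or for each of the two labels some vertex of $Q$ has $s$ neighbors with that label.

The required coloring clearly exists. In a split placement $Q$ lies in $Z_{ij}$ by $(*)$. Then some vertex of $Z_{ij}$ has $s$ neighbors in $U_i\cup Z_{ij}$, which is impossible.

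\medskip\noindent\textbf{Type II.} Take $\Lambda$ and join its root to all vertices of a new $K_{s,s}$. This is a gadget because $t\ge3$ and no vertex of $Z_{ij}$ has a $K_{s,s}$ in its neighborhood.

\medskip\noindent\textbf{Type III.} Take $\Lambda$, a separate edge with ends labeled $a'$ and $b'$, and new neighbors $v_1,\dots,v_{2s}$ of the root. For $p\le s$, give $v_p$ two leaves, labeled $a'$ and $b'$. For $p>s$, take a new $K_{t-2}$, join it to $v_p$ and to a new vertex labeled $a'$, and give each of its vertices a leaf labeled $b'$.

Use color $1$ for $a,b,a'$ and for $v_p$ with $p>s$. Use color $2$ for $b'$ and the root, and colors $3,\dots,t$ elsewhere. In a split placement the root lies in $Z_{ij}$, so $U_j$ contains some $v_p$ with $p\le s$ and some $v_{p'}$ with $p'>s$. Because of $v_p$, the class $U_j$ and the classes of $a',b'$ are three different classes. The $K_{t-2}$ at $v_{p'}$ must then lie in the other $t-3$ classes, which is impossible.

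\medskip\noindent\textbf{Type IV.} Let $F\in\cF$ have edges $T_1,\dots,T_p$. Let $x_1,\dots,x_p$ be vertices outside $F$, not necessarily distinct, such that the pairs $(x_q,T_q)$ are distinct. Start with a clique $Q$ on $t-1$ vertices of $T_1$. Attach the other vertices of $F$ one at a time, each by a single edge lying inside some $T_q$. Join each $x_q$ to all of $T_q$, and give distinct vertices $x_q$ distinct labels, with $a$ on $x_1$. Call the edges so far \emph{inner}. For each inner edge, take a new label and attach $s$ leaves with this label to each of its ends. Finally, attach a leaf labeled $b$ to each vertex of $Q$. We include all graphs obtained in this way.

Color $V(F)$ with $t-1$ colors, give color $t$ to all $x_q$ and to $b$, and give the label of an inner edge a color missing from its ends. In a split placement, $Q$ lies in $Z_{ij}$. If $zv$ is an inner edge with $z\in Z_{ij}$, then its label lies in $U_j$, and therefore $v\in U_i\cup Z_{ij}$. Hence $z\in T_q\cap Z_{ij}$ forces $x_q\in U_i$, and then every inner neighbor of $z$ in $T_q$ lies in $Z_{ij}$. By connectivity, $x_q\in U_i$ and $T_q=T_j(x_q)$ for all $q$. So the $x_q$ are distinct and the multigraph on $Z_{ij}$ contains $F$, a contradiction.

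\medskip
We now join the gadgets in series, much as in the Haj\'os construction. Let $F_1,\dots,F_N$ be disjoint copies of all of them, and add vertices $o_0,\dots,o_N$. The \emph{hubs} of the labels $a$ and $b$ of $F_p$ are $o_{p-1}$ and $o_p$ respectively. Every other label of every gadget gets a new vertex as its hub. For each labeled vertex add a \emph{tie}: a new complete $(t-1)$-partite graph with parts of size $s$, joined completely to that vertex and to its hub. Finally add the edge $o_0o_N$. The resulting graph $G$ is computable from $\cF$.

\begin{claim}\label{cl:lower}
No model contains $G$. Consequently $\chi(G)=t+1$ and $\td_k(G)\ge\phi_t(\eps)$.
\end{claim}
\begin{proof}
Suppose that a model contains $G$. A labeled vertex and its hub both have a $K_{s,s}$ in their neighborhoods, so both lie in classes. If these classes differ, the common neighborhood of the two vertices consists of $t-2$ classes and $r<s$ further vertices, so it cannot contain the tie. Thus each labeled vertex lies in the class of its hub. Since no gadget has a split placement, $o_0,\dots,o_N$ lie in one class. This contradicts the edge $o_0o_N$.

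The colorings of the gadgets extend to a $t$-coloring of $G-o_0o_N$, and every $t$-colorable graph lies in a model. So $\chi(G)=t+1$. The density bound is \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

It remains to prove the upper bound. Let $\cH$ be a Berge-$G$-free $k$-graph on $n$ vertices. Fix $\gamma>0$, let $\xi$ be small and $n$ large, and take the partition of Section \ref{sec:tools}. Let $H$ consist of the shadow edges whose ends lie in clusters adjacent in $R$, and for which each end has at least $\gamma m$ shadow neighbors in the cluster of the other. Then $H$ misses $O(\gamma n^2)$ shadow edges. By Lemma \ref{lem:embed} with $W=\emptyset$, it contains no $K_{t+1}$.

Say that a vertex is \emph{anchored} at a cluster $V$ if some $K_t$ of $R$ contains $V$, and the vertex has at least $\gamma m$ shadow neighbors in each other cluster of this $K_t$. Every vertex in a $K_t$ of $H$ is anchored at its own cluster. A gadget is \emph{realized} if it has a Berge copy in which the vertices of each label $\ell$ are anchored at one cluster $V_\ell$, and $V_a,V_b$ are distinct clusters of a $K_t$ in $R$.

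\begin{claim}\label{cl:real}
No gadget is realized.
\end{claim}
\begin{proof}
Suppose that $F_p$ is realized, and let $W=V(F_p)$. Send $o_0,\dots,o_{p-1}$ to $V_a$ and $o_p,\dots,o_N$ to $V_b$. Using their colorings, send the other gadgets, with their hubs and ties, into the $K_t$ containing $V_a$ and $V_b$. Send the hub of each other label $\ell$ of $F_p$ to $V_\ell$. Send each tie of $F_p$ to the $t-1$ clusters that witness the anchoring of its labeled vertex. Lemma \ref{lem:embed} now gives a Berge copy of $G$.
\end{proof}

Call an edge $xy$ \emph{essential} if it lies in a $K_t$ of $H$, and put $T(xy)=h(xy)\setminus\{x,y\}$. Let $M$ be large in terms of $k,L,s$, and put $\delta=2^{-k-1}\gamma/K^2$ and $\beta=\delta/M^2$. For an essential edge $xy$, write $x\to y$ if there are at least $\beta n$ essential edges $xy'$ with $y'$ in the cluster of $y$ and $T(xy')=T(xy)$. In this case we call the edge \emph{oriented}, and we call $(x,T(xy))$ a \emph{stem at $x$}, \emph{pointing to} the cluster of $y$. The vertices of $T(xy)$ are then called \emph{satellites}. There are at most $1/\beta$ stems at any vertex.

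A stem $(x,T)$ lies in at least $\beta n$ hyperedges. So in building a Berge copy of bounded size we may freely use pairs inside $\{x\}\cup T$. We may also attach to these vertices new leaves anchored at a cluster to which the stem points.

\begin{claim}\label{cl:orient}
All but at most $\gamma n^2$ essential edges are oriented.
\end{claim}
\begin{proof}
Otherwise at least $\gamma n^2/K^2$ unoriented essential edges join two clusters $V_a,V_b$. For a suitable vertex set $P$, found by a random choice, at least $2\delta n^2$ of them satisfy $h(xy)\cap P=T(xy)$. These edges have distinct hyperedges. Repeatedly discard the edges whose set $T(xy)$ contains a vertex lying in fewer than $\delta n$ of the remaining hyperedges. At least $\delta n^2$ edges remain. Lemma \ref{lem:chi}, applied to their sets $T(xy)$, gives a Berge copy inside $P$ of a graph on at most $L$ vertices with chromatic number at least $t-1$. Take a connected subgraph $Q$ with $\chi(Q)=t-1$, and fix $z\in V(Q)$.

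Suppose that $z$ lies in more than $M$ different sets $T(xy)$. Then unused hyperedges give $s$ new neighbors of $z$ in $P$, which we add to $Q$. Further unused hyperedges give each vertex of $Q$ a neighbor in $V_a\setminus P$ and one in $V_b\setminus P$. This realizes a gadget of Type I. Suppose next that the edges $xy$ with $z\in T(xy)$ have more than $M$ different ends in each of $V_a$ and $V_b$. Then we realize a gadget of Type I in the same way, now giving $z$ at least $s$ neighbors of each label.

So neither happens, and at least $\delta n/M^2=\beta n$ of these edges share both an end and the set $T(xy)$. They are oriented, a contradiction.
\end{proof}

\begin{claim}\label{cl:stems}
The following hold.
\begin{enumerate}[(a)]
\item No satellite lies in a triangle of $H$. In particular there is no stem at a satellite.
\item The $r$-multigraph with one edge $T$ for each stem $(x,T)$ is $\cF$-free. In particular each satellite belongs to at most $D$ stems.
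\item Only $O(n)$ shadow edges join two satellites.
\item Suppose that each of $x,x'$ forms a $K_t$ of $H$ with the same $(t-1)$-clique, and that $y$ lies in this clique. Then $x\to y$ and $y\to x'$ cannot both hold. Here $x=x'$ is allowed.
\end{enumerate}
\end{claim}
\begin{proof}
In each case a violation contradicts Claim \ref{cl:real}.

(a) A stem containing a satellite $z$ gives a Berge copy of $\Lambda$ with root $z$. If $z$ lies in a triangle of $H$, Lemma \ref{lem:embed} extends this copy and realizes Type II.

(b) Suppose that stems $(x_q,T_q)$ form a member of $\cF$. By (a), no $x_q$ lies in any $T_{q'}$. Anchor each $x_q$ at its own cluster. Take the leaves labeled $b$ from the first stem, and the leaves of each inner edge from a stem containing that edge. This realizes Type IV.

(c) Every vertex belongs to at most $D+1/\beta$ stems. Suppose that a satellite $z$ has sufficiently many satellite neighbors, in terms of $k,s,K,\beta$. Then we can choose $2s+1$ of them, $v_1,\dots,v_{2s+1}$, with distinct hyperedges $h(zv_p)$, and a stem containing each. We can also require that these stems be disjoint from each other and from a fixed stem containing $z$, that they be at vertices of one cluster $V_{a'}$, and that they point to one cluster $V_{b'}$. This realizes Type III with root $z$, the last stem supplying the separate edge.

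(d) Let $Q$ be the union of two cliques of order $t-1$, one in $T(xy)$ and one in $T(yx')$. Each component of $Q$ has chromatic number $t-1$. Join the first clique to $x$, labeled $a$, and give each of its vertices $s$ leaves labeled $b$. Join the second to $y$, labeled $b$, and give each of its vertices $s$ leaves labeled $a$. Let $V_a,V_b$ be the clusters of $x',y$. Since $x$ is anchored at $V_a$, this realizes Type I.
\end{proof}

Obtain $H'$ from $H$ by deleting the unoriented essential edges, the edges between satellites, and every edge $x\to y$ for which $zy\notin E(H)$ for some $z\in T(xy)$. By Claim \ref{cl:stems}(b), each shadow edge missing from $H$ causes at most $2D$ deletions of the last kind. Thus $H'$ misses $O(D\gamma n^2)$ shadow edges. As $\gamma$ is arbitrary, the next claim completes the proof.

\begin{claim}
$2e(H')\le\lambda_0n^2$.
\end{claim}
\begin{proof}
We adapt the method of Motzkin and Straus \cite{MS}, letting each vertex carry a share of its satellites. By Claim \ref{cl:stems}(b), any $p$ stems contain at least $\eps p$ satellites. By the max-flow min-cut theorem, each stem $\tau=(x,T)$ therefore has a probability vector $p_\tau$ supported on $T$, such that $\eps\sum_\tau p_\tau(z)\le1$ for all $z$. Write $\mathbf e_v$ for the unit vector at $v$ and $|g|$ for the sum of the coordinates of $g$. Put
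\[g_v=\mathbf e_v+\eps\sum_{\tau\text{ at }v}p_\tau .\]
For a satellite $z$ we have $g_z=\mathbf e_z$. So the convex hull of the vectors $g_v/|g_v|$ contains the uniform probability vector. Let $A$ be the adjacency matrix of $H'$, and let $\mu$ maximize $\mu^TA\mu$ on this hull, with value $\lambda$. Then $\lambda\ge2e(H')/n^2$. Suppose that $\lambda>\lambda_0$.

Optimality gives $g_v^TA\mu\le\lambda|g_v|$ for all $v$, with equality if $g_v$ occurs in $\mu$ with a positive coefficient. In particular $p_\tau^TA\mu\le\lambda$ for every stem. Hence, if $x$ is not a satellite and $\mu(x)>0$, then
\begin{equation}\label{eq:kkt}
\Big(\mathbf e_x+\eps\sum_{\tau\in I}p_\tau\Big)^{T}A\mu\ge\lambda(1+\eps|I|)\qquad\text{for every set $I$ of stems at $x$.}
\end{equation}

Since $\lambda>1-\frac1{t-1}$, the Motzkin--Straus theorem gives a clique $x_1,\dots,x_t$ of $H'$ in the support of $\mu$. Its vertices are not satellites, and by Claim \ref{cl:stems}(d) its edges are oriented as a tournament. Let $p_{ij}$ be the vector of the stem of $x_i\to x_j$. The satellites of this stem are adjacent to $x_j$ in $H$. So by Claim \ref{cl:stems}(a), different arcs leaving $x_i$ have different stems. With the notation of Lemma \ref{lem:weights}, put
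\[\nu=\sum_iu_i\Big(\mathbf e_{x_i}+\eps\sum_{j:\,i\to j}p_{ij}\Big),\qquad f=A\nu .\]
By \eqref{eq:kkt}, $f^T\mu\ge\lambda\sum u_iw_i>\theta$. We obtain a contradiction by showing that $f^Tg_v\le\theta|g_v|$ for every $v$.

A satellite $z$ has no satellite neighbor in $H'$, and it is adjacent in $H$ to at most one $x_i$. So $f(z)\le\theta$, and $f(z)\le u_i$ if $zx_i\in E(H)$. Next, by Claim \ref{cl:stems}(a), a neighbor of $x_j$ has no neighbor in the support of any $p_{ij}$. Thus for every $v$,
\[f(v)\le\sum_{j:\,vx_j\in E(H')}u_j+\sum_{j:\,vx_j\notin E(H')}q_j .\]
If $v$ is nonadjacent to at least two of the $x_j$, then $f(v)\le\theta$ by Lemma \ref{lem:weights}(b), and so $f^Tg_v\le\theta|g_v|$.

Otherwise, since $H$ is $K_{t+1}$-free, $v$ is nonadjacent to exactly one $x_j$, where possibly $v=x_j$. For each $i$ with $j\to i$, the edge $vx_i$ is essential and hence oriented. Claim \ref{cl:stems}(d) forces $v\to x_i$. As before, these arcs give a set $I$ of $d_j$ distinct stems at $v$, and the stem $\tau$ of $v\to x_i$ has $f^Tp_\tau\le u_i$. Therefore
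\[
f(v)+\eps\sum_{\tau\in I}f^Tp_\tau\le\sum_{i\ne j}u_i+q_j+\eps\sum_{i:\,j\to i}u_i=(1+\eps)w_j\le\theta(1+\eps|I|).
\]
Every other stem at $v$ adds at most $\eps\theta$ to $f^Tg_v$ and exactly $\eps$ to $|g_v|$. So again $f^Tg_v\le\theta|g_v|$.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Put $b=\frac12\binom t3$. The derivative $-\phi_t'(\eps)$ has the sign of $t-\frac t{t-1}-2b\eps-b\eps^2$. This is positive on $[0,\eps_t)$: the case $t=3$ is immediate, and $b\eps_t=t/18$ for $t\ge4$. So $\phi_t$ decreases strictly on $[0,\eps_t]$, starting from $1-\frac1t$. Also $\phi_t(\eps_t)\le1-\frac1{t-1}$. This is an equality for $t=3$, and for $t\ge4$ it rearranges to $\frac32+\frac{t-1}{t-2}\le\frac{17}{18}t$. By Theorem \ref{thm:formula}, the first assertion follows once every rational $\rho\ge1$ is shown to equal some $\rho(\cF)$.

Choose $q>r$ with $q\rho$ an integer. On $\mathbb Z_q$, give the edge $\{i,\dots,i+r-1\}$ multiplicity $\lfloor(i+1)\rho\rfloor-\lfloor i\rho\rfloor$. The resulting multigraph $S$ has $q\rho$ edges. A proper arc of $l\ge r$ vertices spans at most $(l-r+1)\rho+1\le l\rho$ edges, so every submultigraph of $S$ has $e\le\rho v$. Let $\cF$ consist of the connected $r$-multigraphs with $q\rho+1$ edges, and those with fewer edges and $e>\rho v$. This list is admissible, and $S$ is $\cF$-free. Every component of an $\cF$-free multigraph has $e\le\rho v$. Thus $\rho(\cF)=\rho$.

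The second assertion follows from the first and \eqref{eq:LW}. \qed

\section{Proof of Theorem \ref{thm:undec}}

A \emph{test} consists of positive integers $d,\ell$ and a list of sets of words of length at most $\ell$ in $\sigma_1^{\pm1},\dots,\sigma_d^{\pm1}$. Given permutations $\sigma_1,\dots,\sigma_d$ of a finite set, a point \emph{passes} if the set of such words fixing it is on the list. The \emph{value} of the test is the supremum of the proportion of passing points.

\begin{theorem}[\cite{BCLV,BCV}]\label{thm:tests}
From a Turing machine one can compute a test and a rational $\eta>0$ such that the value is $1$ if the machine halts, and at most $1-\eta$ otherwise.
\end{theorem}

The subgroup tests of \cite{BCLV} choose one of finitely many such conditions at random. Requiring all of them at once gives the form above. We may make $d$ as large as we like by adding unused letters.

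We encode a test by an admissible list. Let $d\ge5$, and call the sets $\{i\}\times[r]$ the \emph{rows} of $[d]\times[r]$. Enumerate the partitions of $[d]\times[r]$ into $r$-sets that use no row. Let $B$ be the multigraph formed by $2^j$ copies of the $j$th partition, for $j=1,2,\dots$. It is regular, of degree $\Delta$ say.

A random partition containing a given non-row $e$ contains any other given $r$-set with probability at most $1/(2d-3)$. Since $d+1<2d-3$, for every $e'\ne e$ some enumerated partition contains $e$ but not $e'$. So the non-rows have distinct multiplicities, all at least $2$. Consequently $B$ is connected and has no nontrivial automorphism. All its vertices lie in the same number $\kappa$ of distinct edges.

In an $r$-multigraph $S$, call an edge \emph{simple} if its multiplicity is $1$ and \emph{multiple} otherwise. A \emph{cell} is a component of the multiple edges that is isomorphic to $B$. The vertices of a cell have well-defined coordinates in $[d]\times[r]$. Consider the following conditions.
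\begin{enumerate}[(1)]
\item Every component of the multiple edges embeds in $B$.
\item Every vertex has degree at most $\Delta+1$ and lies in at most $\kappa+1$ distinct edges.
\item If all vertices of a simple edge lie in cells, then they have coordinates $(i,1),\dots,(i,r)$ for some $i$, and the first $r-1$ lie in one cell. We then say that $\sigma_i$ maps this cell to the cell of the last vertex. By (2), $\sigma_i$ is a partial injection.
\item Every cell at which all words of length at most $\ell$ are defined passes the test.
\end{enumerate}
Together these conditions are inherited by submultigraphs. Indeed, by (1), a cell of a submultigraph is a cell of $S$, and a simple edge meeting it is simple in $S$. If the conditions fail, the first one to fail does so in a connected submultigraph of computably bounded size. So they say exactly that $S$ is $\cF$-free, for a computable admissible list $\cF$. Put $\rho_0=(\Delta+1)/r$. As $B$ is $\cF$-free, we have $\Delta/r\le\rho(\cF)\le\rho_0$.

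Suppose that the value is $1$. Given permutations, take one cell for each point and encode them by simple edges as in (3). This multigraph is $(\Delta+1)$-regular, and deleting the cells of the failing points makes it $\cF$-free. Hence $\rho(\cF)=\rho_0$.

Conversely, let $S$ be $\cF$-free with $e(S)/v(S)\ge\rho_0-\delta$. All but $r\delta v(S)$ vertices have degree $\Delta+1$. A vertex in $\kappa-j$ distinct multiple edges has degree at most $(\Delta-2j)+(j+1)$. So a vertex of degree $\Delta+1$ has all its edges from $B$, with full multiplicity, and one simple edge. It follows that a component of the multiple edges consisting of such vertices is a cell. Component sizes and degrees are bounded. Therefore all but $O(\delta)v(S)$ vertices lie in cells, and all words of length at most $\ell$ are defined at all but an $O(\delta)$ proportion of the cells. Extending the $\sigma_i$ to permutations shows that the value is at least $1-C\delta$, where $C\ge r$ is computable from the test. So a value of at most $1-\eta$ forces $\rho(\cF)\le\rho_0-\eta/C$.

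Choose $d$ so large that $r/\Delta\le\eps_t$ and $\phi_t(r/\Delta)\ge1-\frac1{t-1}$. The graph $G$ of Theorem \ref{thm:formula} then has $\td_k(G)=\phi_t(1/\rho(\cF))$. This equals $\phi_t(1/\rho_0)$ if the machine halts. Otherwise it is at most $\phi_t(1/(\rho_0-\eta/C))$, a computable rational that is strictly smaller by Section \ref{sec:dense}. An approximation algorithm would therefore solve the halting problem. \qed

\section{Proof of Theorem \ref{thm:small}}

Take four disjoint copies of $K_{4k^2,4k^2}$, with sides $A_i,B_i$ for $0\le i\le3$. Form $G$ by adding the following, where all the chosen subsets of the $A_i$ are disjoint.
\begin{enumerate}[(1)]
\item A set of $k-2$ new vertices, completely joined to $k$ vertices of $A_0$ and $k$ vertices of $A_1$.
\item $k$ new pairs of vertices, each pair completely joined to its own $k$ vertices of $A_1$ and $k$ vertices of $A_2$.
\item $k$ new copies of $K_{3,k}$, with each vertex of each $3$-side joined to its own $k$ vertices of $A_2$ and $k$ vertices of $A_3$.
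\item A matching of size $2k$ between $A_0$ and $A_3$.
\end{enumerate}
Without (4) the graph is connected and bipartite, with all $A_i$ on one side. So $\chi(G)=3$.

\begin{claim}
$\td_k(G)>0$.
\end{claim}
\begin{proof}
For infinitely many $N$ there is a $K_{3,3}$-free graph $\Gamma$ with $N$ vertices, maximum degree $O(N^{2/3})$ and $\Omega(N^2)$ triangles, namely a projective norm graph \cite{ARS,AS,KMV}. Split $V(\Gamma)=X\cup Z$ so that $\Omega(N^2)$ triangles $xzw$ have $x\in X$ and $z,w\in Z$. Inject $Z$ at random into the points of a projective plane with $\Theta(N)$ points. Let $Y$ be the set of lines, and let $C$ be a set of $k-4$ new vertices. For each such triangle take the hyperedge $\{x,y,z,w\}\cup C$, where $y$ is the line through $z$ and $w$.

The neighborhood of $x$ in $\Gamma$ is $K_{2,3}$-free, so it spans $O(N)$ edges and $O(N^{4/3})$ pairs of adjacent edges. Two disjoint edges give the same line with probability $O(1/N)$, and two adjacent edges do so with probability $O(N^{-1/2})$. So for some injection, only $O(N^2)$ ordered pairs of triangles give the same $xy$. By the Cauchy--Schwarz inequality, the shadow has $\Omega(N^2)$ edges.

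Suppose that the shadow contains $G$. The sets $X,Y$ are independent, and three vertices of $Z$ have at most $2+1+(k-4)<k$ common neighbors. So each $A_i$ and each $B_i$ has at most $k-2$ vertices in $Z\cup C$, and the other vertices of $A_i$ lie all in $X$ or all in $Y$. By (4), $A_0$ and $A_3$ make different choices. Hence $A_{i-1}$ and $A_i$ do so for some $i$. The new vertices of item $(i)$ that are joined to both sets then lie in $Z\cup C$. If $i\le2$, we get two vertices of $Z$ on two common lines. If $i=3$, we get three vertices of $Z$ with $k$ common neighbors. Both are impossible.
\end{proof}

\begin{claim}
$\td_k(G)<\frac12$.
\end{claim}
\begin{proof}
Suppose that $\cH$ is Berge-$G$-free with $(\frac14-o(1))n^2$ shadow edges, and let $M$ be a large constant.

The shadow does not contain $M$ disjoint edges completely joined to $M$ other vertices. Indeed, suppose it does. Send each edge of (4), and each other vertex on the side of the $A_i$, into its own random one of the $M$ edges. Send the remaining vertices to distinct random ones among the $M$ vertices. No edge of (4) lies in a triangle, so of any two edges of $G$, one involves a random choice that the other does not. Their images thus have the same hyperedge $h(e)$ with probability $O(1/M)$, and some choice gives a Berge copy of $G$.

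By the Erd\H{o}s--Simonovits stability theorem \cite{Sim}, there are disjoint sets $U_1,U_2$ of size $n/2-o(n)$, with each vertex of either adjacent to all but $o(n)$ vertices of the other. Neither set spans $M$ disjoint edges. After removing $O(1)$ vertices, both are independent in the shadow. Let $Z$ be the set of all other vertices, so $|Z|=o(n)$. The edges $xy$ between $U_1$ and $U_2$ have distinct hyperedges $h(xy)=\{x,y\}\cup T$, with $T\subseteq Z$. Repeatedly discard those containing a pair that meets $Z$ and lies in fewer than $M$ of the remaining ones. Then $\Omega(n^2)$ survive. Let $J$ be the graph of the pairs that meet $Z$ and lie in a surviving hyperedge. Each non-isolated vertex of $J$ in $Z$ has at least $M$ neighbors in each $U_i$.

The graph $J$ contains none of the following:
\begin{enumerate}[(1)]
\item $k-2$ vertices of $Z$ with $k$ common neighbors in each of $U_1,U_2$;
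\item $k$ disjoint configurations, each consisting of two vertices of $Z$ and $k$ common neighbors in each of $U_1,U_2$;
\item $k$ disjoint copies of $K_{3,k}$ with the $3$-side in $Z$.
\end{enumerate}
In case $(i)$ we could embed item $(i)$ of $G$ in $J$. We could then embed the rest of $G$ greedily between $U_1$ and $U_2$, with $A_0,\dots,A_{i-1}\subseteq U_1$ and $A_i,\dots,A_3\subseteq U_2$. The edges between $U_1$ and $U_2$ have distinct hyperedges, and each edge of $J$ has $M$ to choose from, so this copy would be Berge.

Hence a set $C$ of $O(1)$ vertices meets every single configuration of the kinds in (2) and (3). We count the surviving hyperedges. Those with $x$ or $y$ in $C$ number $O(n)$. There are $o(n)$ sets $T$ with $|T\setminus C|\le1$, and by (1) each lies in at most $kn$ surviving hyperedges. Every other hyperedge contains two vertices $z,w\in Z\setminus C$, which have fewer than $k$ common neighbors in one of the sets $U_i\setminus C$. So the number of these hyperedges is at most $k$ times the number of triangles of $J-C$ with exactly two vertices in $Z$.

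Let $z\in Z\setminus C$ have $p_z$ neighbors in $Z$ and $q_z$ in $U_1\cup U_2$, in the graph $J-C$. In this graph any three vertices of $Z$ have fewer than $k$ common neighbors. The K\H{o}v\'ari--S\'os--Tur\'an count gives $\sum p_z^3=O(|Z|^3)$ and $\sum q_z=O(n^{5/3})$. It also shows that $z$ lies in $O(p_z\sqrt{q_z}+q_z)$ of the triangles. By H\"older's inequality, their total number is $O(|Z|^{7/6}n^{5/6}+n^{5/3})=o(n^2)$. So only $o(n^2)$ hyperedges survive, a contradiction.
\end{proof}

The two claims prove Theorem \ref{thm:small}.

\end{document}
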